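\documentclass[reprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Density of states of the $N$-particle generic Fermi-Pasta-Ulam-Tsingou
model: Classification of the singularities and closed form for three particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The semiclassical (Thomas-Fermi) density of states of the
Fermi-Pasta-Ulam-Tsingou (FPUT) ring with cubic and quartic interaction was
obtained by Yan and Robnik for three particles, in the form of quadratures. Here
we classify its singularities for every number $N$ of particles and every
positive quartic coupling $\lambda$. First we find all stationary points and
critical energies in closed form. Then we derive the exponent and the amplitude
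of the singularity produced by each point, including all the degenerate ones.
The singular part is of order $|E-E_c|^{N-2-\kappa}$, up to a logarithm. We find
$\kappa=0$ at a nondegenerate point, $\kappa=1/6$ at a fold, $\kappa=1/4$ when
two bonds lie at an inflection point of the interaction, and $\kappa=(k-1)/6$
when $k$ bonds do so, with $3\le k<N/3$. No other case occurs. For three
particles we reduce the derivative of the density of states to a single complete
elliptic integral, valid for all couplings and noncritical energies. At
$\lambda=1/16$, where a logarithmic divergence has been reported, the divergence
is shown to be a power law with exponent $-1/6$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The anharmonic chain of Fermi, Pasta, Ulam and Tsingou (FPUT) \cite{fput} has
served for seven decades as a test case for ergodicity and chaos \cite{ford}. Its
quantum version shows regular, mixed and chaotic spectra already for three
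particles \cite{arzika,yr1,yr2,yan}. The analysis of such spectra starts from
the smooth density of states (DOS), which sets the scale for unfolding and whose
singularities are the excited-state quantum phase transitions (ESQPT)
\cite{review}. Yan and Robnik \cite{yr1} expressed the three-particle
Thomas-Fermi DOS by angular integrals over the roots of a quartic equation, with
different expressions in different ranges of energy and coupling. They derived
the singularity analytically for the purely cubic model. With a quartic term,
they identified the singularities from plots of these integrals and from the
shape of the accessible region. We know of no corresponding result for $N>3$.

In a system with $f$ degrees of freedom, a nondegenerate stationary point
produces a step or a logarithm in the $(f-1)$th derivative of the DOS
\cite{sc,kss,ckn}. Degenerate points have no general classification and must be
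treated case by case \cite{review}, as has been done for two-dimensional band
structures \cite{csbc}. In either situation one first needs the stationary points
themselves. For chains of nonconvex springs it is natural to label them by the
numbers of springs on the three branches of the force law, as in the work of
Puglisi and Truskinovsky \cite{pt}. Berglund and Dutercq \cite{bd} used this
labeling to solve a sum of quartic double wells constrained to zero mean, leaving
aside the degenerate case. The FPUT ring corresponds to a nonzero mean which
varies with the coupling, and it has degenerate points whose corank grows
with $N$.

The purpose of this paper is to determine the singularities of the DOS for all
$N$ and all confining couplings. Our main result is a complete list of exponents
and amplitudes, Eqs.~\eqref{eq:main}--\eqref{eq:Ak}, together with the
explicit energies and couplings at which they occur. Besides the known steps and
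logarithms, the list contains fractional powers and an infinite family of
singularities whose amplitudes are integrals of powers of the Airy function. We
also find the exact coupling above which the ring has no ESQPT, and show that
below it the number of ESQPTs generically grows as $N^2$. For $N=3$ we replace
the piecewise quadratures of Ref.~\cite{yr1} by one closed formula, which
corrects the singularity reported there at $\lambda=1/16$.

In Sec.~\ref{sec2} we pass to bond variables. In Sec.~\ref{sec3} we find the
stationary points and their Hessians. In Sec.~\ref{sec4} we classify the
singularities of the DOS, and in Sec.~\ref{sec5} we specialize to three
particles. Section~\ref{sec6} contains the conclusions. The longer derivations
are given in the appendices.

\section{Introducing the bond variables for the general FPUT system}
\label{sec2}

The ring of $N\ge3$ particles has the Hamiltonian
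\begin{align}
H=\sum_{j=1}^N\Big(\frac{y_j^2}{2}+V(s_j)\Big),\quad
V(s)=\frac{s^2}{2}+\frac{\alpha s^3}{3}+\frac{\beta s^4}{4},
\end{align}
where $s_j=x_{j+1}-x_j$, $x_{N+1}=x_1$ and $\beta>0$. We remove the center of
mass, which leaves $f=N-1$ degrees of freedom, and use the coupling
$\lambda=3\beta/(4\alpha^2)$ of Ref.~\cite{yr1}.

At a stationary point all the forces $V'(s_j)$ are equal, and $\sum_js_j=0$. If
$\lambda\ge1/4$, which includes $\alpha=0$, then $V'$ is strictly increasing and
the nondegenerate minimum $s_j=0$ is the only stationary point. We may therefore
assume $0<\lambda<1/4$, and by rescaling $\alpha=1$. Define
\begin{align}
m=\frac{1}{\sqrt{1-4\lambda}}>1,\quad \sigma=\frac{1}{4\lambda m},\quad
\epsilon=\frac{4\lambda\sigma^4}{3},
\end{align}
and put $s=\sigma(u-m)$. Comparison of the Taylor coefficients at $s=0$ gives
\begin{align}
V(s)&=\epsilon\big[U(u)-U(m)-U'(m)(u-m)\big],\nonumber\\
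U(u)&=\frac{u^4}{4}-\frac{3u^2}{2}.
\end{align}
The linear terms cancel in the sum over the bonds. The potential energy is thus
$\epsilon W$, where
\begin{align}
W(u)=\sum_{j=1}^NU(u_j)-NU(m)
\end{align}
is restricted to the hyperplane
\begin{align}
\Pi:\quad \sum_{j=1}^Nu_j=2R,\qquad R=\frac{Nm}{2}.
\end{align}

The Thomas-Fermi DOS is
\begin{align}
g(E)=\frac{1}{(2\pi\hbar)^f}\int d^fQ\,d^fP\,\delta(E-H),
\end{align}
with $(Q,P)$ the nonzero normal modes. It is the limit of the quantum level
density, in the sense that $\hbar^f[\mathrm{Tr}\,\psi(\hat H)-\int\psi g\,dE]\to0$
as $\hbar\to0$ for every smooth $\psi$ of compact support \cite{ds}. The singular
values of the linear map $Q\mapsto s$ are the frequencies $2\sin(\pi k/N)$,
$k=1,\dots,N-1$, whose product is $N$. Hence
\begin{align}
\label{eq:gG}
g(E)&=\frac{1}{N\epsilon}\Big(\frac{\sigma\sqrt\epsilon}{\hbar}\Big)^f
G(E/\epsilon),\\
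G(e)&=\frac{1}{(2\pi)^f}\int d^fP\int_\Pi du\,
\delta\Big(e-\frac{|P|^2}{2}-W(u)\Big),\nonumber
\end{align}
where $du$ is the Euclidean measure on $\Pi$. A chain of $N$ bonds with fixed
ends has the same $G$, and only the factor $1/N$ changes to $1/\sqrt N$. The
classification below therefore covers both boundary conditions.

\section{The structure of the potential landscape}
\label{sec3}

\subsection{The stationary points and the critical energies}
\label{sec3.1}

A point of $\Pi$ is stationary if and only if $u_j^3-3u_j=p$ for all $j$, with a
common $p$. For $|p|>2$ this equation has one real root, and only the uniform
state $u_j=m$ is possible. For $|p|\le2$ we write $p=2\cos3\varphi$, and the
roots are
\begin{align}
u^{(a)}=2\cos(\varphi+2\pi a/3),\quad a=0,1,2.
\end{align}
Let $n_a$ bonds occupy the root $u^{(a)}$. The substitutions
$\varphi\to\pm\varphi+2\pi a/3$ permute the roots, so we can order the
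occupation numbers as $n_0\ge n_1\ge n_2\ge0$. We associate with this partition
of $N$ the complex number
\begin{align}
z=n_0+n_1\omega+n_2\omega^2,\qquad \omega=e^{2\pi i/3}.
\end{align}
The constraint then becomes $\re(ze^{i\varphi})=R$. It can be solved if and only
if $|z|\ge R$, and the solutions are
\begin{align}
\label{eq:phi}
e^{i\varphi}=\frac{R+iY}{z},\qquad Y=\pm\sqrt{|z|^2-R^2}.
\end{align}
This gives all the stationary points, and their number is finite. We call the
points obtained from one of them by permuting the bonds an orbit.

At a root we have $U=-3u^2/4+pu/4$, while
$\sum_ju_j^2=2N+2\re(\bar ze^{2i\varphi})$ and
$\bar ze^{2i\varphi}=(R-iY)e^{3i\varphi}$. The critical energies are therefore
$E_c=\epsilon e_c$, with
\begin{align}
\label{eq:ec}
e_c=-\frac{3N}{2}-\frac R2\cos3\varphi-\frac{3Y}{2}\sin3\varphi-NU(m),
\end{align}
together with $e_c=0$ for the uniform state. Since $|z|^2=N^2-3q$, where
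$q=n_0n_1+n_1n_2+n_2n_0$, the condition $|z|\ge R$ reads
\begin{align}
\label{eq:lz}
N^2>4q,\qquad \lambda\le\lambda_z=\frac{3(N^2-4q)}{16(N^2-3q)}.
\end{align}

\subsection{The Hessian and the degenerate points}
\label{sec3.2}

The Hessian of $W$ is the restriction of the diagonal form with entries
$h_j=3(u_j^2-1)$ to the vectors of zero sum. We denote its determinant by $D$
and the number of its negative eigenvalues by $r$. The uniform state is a
minimum with $D=[3(m^2-1)]^f$.

Suppose first that $\sin3\varphi\ne0$. Then the three roots are distinct, and an
orbit has $N!/(n_0!\,n_1!\,n_2!)$ points. On the root $u^{(a)}$ we have
$h_j=3\sin3\varphi/\sin(\varphi+2\pi a/3)$, so that
\begin{align}
\label{eq:D}
C=\sum_j\frac1{h_j}=\frac{Y}{3\sin3\varphi},\quad D=\frac{hC}{N},\quad
h=\prod_jh_j .
\end{align}
Let $n_*$ be the number of bonds with $|u_j|<1$, that is, with $h_j<0$. With
respect to the diagonal form, the vector $v=(1/h_1,\dots,1/h_N)$ is orthogonal
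to all vectors of zero sum and has the square $C$. This leaves two
possibilities.

(i) \emph{Nondegenerate points}, $Y\neq0$. Here $D\ne0$, and $r=n_*$ for $C>0$,
while $r=n_*-1$ for $C<0$.

(ii) \emph{Folds}, $Y=0$. By Eq.~\eqref{eq:phi} these occur when
$\lambda=\lambda_z$ and $z^3$ is not real, which means $n_0>n_1>n_2$. Adding a
small $\eta>0$ to every $h_j$ shifts all eigenvalues by $\eta$ and gives
$C=-\eta|v|^2+O(\eta^2)$. Thus the kernel is spanned by $v$, the product of the
nonzero eigenvalues is $D'=-h|v|^2/N$, and $r=n_*-1$.

It remains to consider $\sin3\varphi=0$, or $p=\pm2$. For $p=-2$ the roots are
$1$ and $-2$, which is incompatible with the mean $m>1$. The value $p=2$ gives
the last type.

(iii) \emph{Spinodal points}. Here $k$ bonds lie at the inflection point $u=-1$
and $n=N-k$ bonds at $u=2$, and the orbit has $\binom Nk$ points. The constraint
$2N-3k=Nm$ requires $k<N/3$, and fixes the coupling and the energy,
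\begin{align}
\label{eq:lk}
\lambda&=\lambda_k=\frac{3(N-k)(N-3k)}{4(2N-3k)^2},\\
e_c&=\frac{3k}{4}-2N-NU(m).\nonumber
\end{align}
The case $k=0$ is the uniform state. For $k\ge1$ the $h_j$ are $0$ and $9$. The
kernel consists of the zero-sum displacements of the $k$ bonds and has dimension
$k-1$. The other eigenvalues are $9$, taken $n-1$ times, and $9k/N$, so $r=0$ and
$D'=9^nk/N$. The point is a nondegenerate minimum for $k=1$. It is degenerate for
$k\ge2$, which first becomes possible at $N=7$.

\section{The density of states}
\label{sec4}

\subsection{The Thomas-Fermi rule in the time domain}
\label{sec4.1}

Let $\chi(e)$ be a smooth function of compact support, equal to one near $e_c$,
whose support contains no other critical energy. The Fourier transform of
$\chi G$ is a phase-space integral with the phase $|P|^2/2+W$ and a compactly
supported amplitude. Repeated integration by parts shows that, up to
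$O(t^{-\infty})$, only small neighborhoods of the stationary points contribute.
In particular, $G$ is infinitely differentiable away from the critical energies.
Carrying out the Gaussian integral over $P$, we obtain for $t\to+\infty$
\begin{align}
\label{eq:FT}
(it)^f\!\int\chi G\,e^{-ite}de&=\sum_{u_c}Z(t;u_c)+O(t^{-\infty}),\\
Z(t;u_c)&=\Big(\frac{it}{2\pi}\Big)^{f/2}\!\int_\Pi\chi_c\,e^{-itW}du.\nonumber
\end{align}
The sum runs over the stationary points of energy $e_c$, and $\chi_c$ is a
cutoff equal to one near $u_c$. Throughout, $i^x$ means $e^{i\pi x/2}$.

We use the following general theorem \cite{malgrange,agv}. An oscillatory
integral with a real analytic phase, and with a smooth amplitude supported close
to a stationary point, equals $e^{-ite_c}$ times a complete asymptotic series in
the terms $t^a(\ln t)^l$. The integers $l$ are bounded, and $a$ runs through
finitely many decreasing arithmetic progressions. The theorem does not identify
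the leading term, and this is what we now determine.

\subsection{The classification of the singularities}
\label{sec4.2}

Our main result is the following. \emph{For every $N\ge3$, every
$0<\lambda<1/4$, and every stationary point,}
\begin{align}
\label{eq:main}
Z(t;u_c)=e^{-ite_c}\,t^{\kappa}(\ln t)^{\ell}\,[A+o(1)],\quad A\ne0,
\end{align}
\emph{where $\ell=1$ at a spinodal point with $k=4$, $\ell=0$ otherwise, and
$\kappa$ and $A$ are given by one of the next four formulas.} At a nondegenerate
point,
\begin{align}
\label{eq:A0}
\kappa=0,\qquad A=i^r|D|^{-1/2}.
\end{align}
At a fold,
\begin{align}
\label{eq:Afold}
\kappa=\frac16,\quad
A=i^{n_*-\frac12}\Ai(0)\sqrt{\frac{2\pi N}{|h|}}
\Big(\frac{36\sin^23\varphi}{R}\Big)^{\frac13}.
\end{align}
At a spinodal point with $k=2$,
\begin{align}
\label{eq:A2}
\kappa=\frac14,\quad
A=\frac{i^{3/4}\,\Gamma(5/4)}{3^{N-2}}\sqrt{\frac N\pi}
\Big(\frac{8}{N-3}\Big)^{\frac14}.
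\end{align}
At a spinodal point with $k\ge3$,
\begin{align}
\label{eq:Ak}
\kappa=\frac{k-1}{6},\quad
A=\frac{(2\pi i)^{(k-1)/2}\sqrt N}{3^{\,N-k+(k-1)/3}}\;a_k,
\end{align}
with the positive constants
\begin{align}
\label{eq:ak}
a_k=\int_{-\infty}^\infty\Ai^k(x)\,dx\quad(k\ne4),\qquad a_4=\frac1{16\pi^2}.
\end{align}

Equation~\eqref{eq:A0} is the ordinary stationary phase formula. The other three
are derived in Appendix~\ref{appA}. For even $k$ the cubic part of the potential
is stationary along whole lines, so that a scaling argument alone is not
sufficient. These lines dominate for $k=2$, produce the logarithm for $k=4$, and
do not affect the exponent for $k\ge6$.

We now return to the energy variable $\delta=e-e_c$. Let $\kappa$ be the largest
index among the stationary points of energy $e_c$, and $A_{\rm tot}$ the sum of
the amplitudes with this index. We put
\begin{align}
J=\lfloor\kappa\rfloor,\quad\gamma=\kappa-J,\quad B=i^{-J}A_{\rm tot}.
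\end{align}
Since $G$ is real, inversion of Eq.~\eqref{eq:FT} shows that the leading term
contributes
\begin{align}
\frac1\pi\im\int_1^\infty B\,t^{\gamma-1}(\ln t)^\ell e^{it\delta}dt
\end{align}
to the derivative $G^{(N-2-J)}$, and that all lower derivatives are continuous.
Finitely many further terms of the series give integrals of the same form with
weaker singularities. The rest is absolutely integrable and gives a continuous
function. For $\gamma=0$ we obtain
\begin{align}
\label{eq:step}
G^{(N-2-J)}=\re B\;\Theta(\delta)-\frac{\im B}{\pi}\ln|\delta|+G_0(\delta),
\end{align}
where $\Theta$ is the step function and $G_0$ is continuous. For $\gamma>0$ and
$\delta\to0^\pm$ we use
$\int_0^\infty t^{\gamma-1}e^{it\delta}dt
=\Gamma(\gamma)|\delta|^{-\gamma}e^{\pm i\pi\gamma/2}$ and its derivative with
respect to $\gamma$, which give
\begin{align}
\label{eq:power}
G^{(N-2-J)}=\frac{\Gamma(\gamma)}{\pi}
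\Big[\im\big(Be^{\pm i\pi\gamma/2}\big)+o(1)\Big]
\frac{|\ln|\delta||^{\ell}}{|\delta|^{\gamma}}.
\end{align}
If $B\neq0$, at least one of the two coefficients is nonzero in either formula.
For $\kappa=0$, Eq.~\eqref{eq:step} is the known rule \cite{sc} of a step for
even $r$ and a logarithm for odd $r$.

Different orbits may have the same energy, so one must ask whether their
amplitudes can cancel. We prove two facts in Appendix~\ref{appB}. First,
$A_{\rm tot}\ne0$ whenever a degenerate point has the energy $e_c$. Second, for
each $N$ different orbits have different energies, except at finitely many
values of $\lambda$. Outside this finite set, \emph{the DOS is singular exactly
at the critical energies}. On this set all the formulas remain valid, but we have
not excluded an accidental cancellation between nondegenerate orbits.

\subsection{The dependence on the number of particles}
\label{sec4.3}

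Among the partitions other than $(N,0,0)$, the smallest $q$ is $N-1$, attained
by $(N-1,1,0)$. Equation~\eqref{eq:lz} then gives the threshold
\begin{align}
\Lambda_N=\frac{3(N-2)^2}{16(N^2-3N+3)}.
\end{align}
For $\lambda>\Lambda_N$ the DOS is smooth at all energies above the ground
state. At $\lambda=\Lambda_N$ the first ESQPT appears, and it is a fold with
$\kappa=1/6$. We have $\Lambda_3=1/16$, in agreement with Ref.~\cite{yr1},
$\Lambda_4=3/28$, and $\Lambda_N\to3/16$ as $N\to\infty$.

For $0<\lambda<3/16$ outside a countable set, the number of singular energies is
$c(m)N^2+O(N)$, where (see Appendix~\ref{appB})
\begin{align}
\label{eq:count}
c(m)=\frac{3\sqrt3-3\sqrt{m^2-1}-m^2\big(\pi-3\arccos\frac1m\big)}{18\sqrt3}.
\end{align}

The largest index that occurs as $\lambda$ varies is $1/6$ for $N\le6$, $1/4$ for
$7\le N\le9$, and $(\lceil N/3\rceil-2)/6$ for $N\ge10$. For example, $\kappa=1/4$
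occurs at $(N,\lambda)=(7,15/256)$, $\kappa=1/3$ at $(10,21/484)$, and
$\kappa=1/2$ with the logarithm at $(13,27/784)$. At $(22,45/2116)$ we have $k=7$
and $\kappa=1$. Here Eq.~\eqref{eq:step} gives a downward step in the derivative
of order $19$, one order earlier than any nondegenerate point would produce it.

\section{The three-particle FPUT system}
\label{sec5}

\subsection{The density of states in closed form}
\label{sec5.1}

In this section we use the units of Ref.~\cite{yr1}, in which the energy is one
sixth of that in Sec.~\ref{sec2}. The system is a particle in the plane with the
potential
\begin{align}
\mathcal V=\frac\rho2+\frac{\rho^{3/2}}{3}\sin3\theta+\lambda\rho^2,
\end{align}
where $\sqrt\rho$ and $\theta$ are polar coordinates, and $2\pi\hbar^2g(E)$ is the
area of the region $\mathcal V\le E$. In Ref.~\cite{yr1} the radial integration
is done first. Integrating first over the angle avoids the roots of the quartic.
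Indeed, $\int_0^{2\pi}\delta(a-b\sin3\theta)d\theta$ equals $2(b^2-a^2)^{-1/2}$
for $b^2>a^2$ and vanishes for $b^2<a^2$, so that
\begin{align}
\label{eq:gprime}
\hbar^2g'(E)&=\frac1{2\pi}\int_{\Phi>0}\frac{d\rho}{\sqrt{\Phi(\rho)}},\\
\Phi(\rho)&=\frac{\rho^3}{9}-\Big(E-\frac\rho2-\lambda\rho^2\Big)^2.\nonumber
\end{align}
The divergence theorem, together with the identity
$2\rho\,\partial_\rho\mathcal V=3\mathcal V-\rho/2+\lambda\rho^2$, gives in the same
way
\begin{align}
\hbar^2g(E)=\frac1{4\pi}\int_{\Phi>0}
\frac{3E-\rho/2+\lambda\rho^2}{\sqrt{\Phi(\rho)}}\,d\rho .
\end{align}
Both are complete elliptic integrals. With $\zeta=1+16\lambda E$, define
\begin{align}
\label{eq:c46}
c_4=\zeta^2-\frac{16E}{3},\qquad c_6=\zeta^3-8E\zeta+\frac{32E^2}{3},
\end{align}
let $x_1$ be the largest real root of $x^3-3c_4x-2c_6$, and put
$b=\sqrt{3(x_1^2-c_4)}$. In Appendix~\ref{appC} we show that, \emph{for every
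$\lambda>0$ and every noncritical energy above the ground state,}
\begin{align}
\label{eq:closed}
\hbar^2g'(E)&=\frac{\sqrt3\,\nu}{\pi}\int_{x_1}^\infty
\frac{dx}{\sqrt{x^3-3c_4x-2c_6}}\nonumber\\
&=\frac{2\sqrt3\,\nu}{\pi\sqrt b}\,K\Big(\frac12-\frac{3x_1}{4b}\Big),
\end{align}
where $K(\mu)=\int_0^{\pi/2}(1-\mu\sin^2\theta)^{-1/2}d\theta$. The factor $\nu$
equals $2$ if $\lambda<1/16$ and $\max(0,E_-)<E<E_+$, and equals $1$ otherwise.
Here
\begin{align}
\label{eq:Epm}
E_\pm=\frac{24\lambda-96\lambda^2-1\pm(1-16\lambda)^{3/2}}{1536\lambda^3}
\end{align}
are the energies of the saddles and of the outer minima. The step of $g'$ at the
upper minimum is thus an exact doubling. Equation~\eqref{eq:closed} with $\nu=1$
also holds for the H\'enon-Heiles well, $\lambda=0$ and $0<E<1/6$.

\subsection{The singularity at the critical coupling}
\label{sec5.2}

The coupling $\lambda=1/16$ is the one at which the level statistics of the
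general model are studied in Ref.~\cite{yr1}, and $g'$ is stated there to
diverge logarithmically at $E=1/3$. However, the stationary points at this energy
are folds. Along $\theta=\pi/2$, with $x=\sqrt\rho$, one has
$\mathcal V-1/3=(x-2)^3(3x+2)/48$.

With $\Delta=E-1/3$, Eq.~\eqref{eq:c46} gives $c_4=-8\Delta/3+\Delta^2$ and
$c_6=-8\Delta/9+O(\Delta^2)$. Rescaling $x$ by $(16|\Delta|/9)^{1/3}$ turns the
cubic in Eq.~\eqref{eq:closed} into $x^3+\mathrm{sgn}\,\Delta$, up to
coefficients of order $|\Delta|^{1/3}$. The two limiting integrals are beta
functions, and we find for $\Delta\to0^\pm$
\begin{align}
\label{eq:sixth}
\hbar^2g'(E)&=C_\pm|\Delta|^{-1/6}+O(|\Delta|^{1/6}),\\
C_-&=\frac{\Gamma(1/6)}{48^{1/6}\sqrt\pi\,\Gamma(2/3)},\qquad
C_+=\sqrt3\,C_-.\nonumber
\end{align}
The divergence is therefore an asymmetric power law. The exponent and the ratio
$\sqrt3$ are those familiar from fold singularities of two-dimensional bands
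\cite{csbc}.

This provides an independent check of Sec.~\ref{sec4}. At $\lambda=1/16$ we have
$\epsilon=12$ and $R=\sqrt3$, and $\hbar^2g'(E)=G'(E/2)$ in the present units. The
three folds are the permutations of $u=(\sqrt3,\sqrt3,0)$, for which $h=-108$,
$n_*=1$ and $\sin^23\varphi=1$. Equations~\eqref{eq:Afold} and \eqref{eq:power},
with $\Ai(0)=3^{-2/3}/\Gamma(2/3)$, reproduce both constants $C_\pm$ exactly.

The closed form also describes how the singularity disappears. For small
$\eta=\lambda-1/16>0$, we have to first order $c_4=-8\Delta/3+128\eta/9$ and
$c_6=-8\Delta/9+128\eta/9$. At the energy where $c_6=0$, namely
$\Delta\simeq16\eta$, the root is $x_1=0$ and
\begin{align}
\hbar^2g'=\frac{2\sqrt3}{\pi}K\Big(\frac12\Big)
\Big(\frac{3}{256\,\eta}\Big)^{1/4}[1+O(\eta)].
\end{align}

\section{Conclusions and discussion}
\label{sec6}

We have determined the singularity which each stationary point of the
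$N$-particle FPUT ring produces in the Thomas-Fermi DOS, for all $N$ and all
confining couplings. The critical energies follow from the partitions of $N$
into at most three parts. Apart from steps and logarithms, there are only folds,
at the couplings $\lambda_z$, and spinodal singularities, at the couplings
$\lambda_k$. The latter give an infinite family of degenerate ESQPTs with exactly
known exponents and amplitudes. For three particles the DOS is a complete
elliptic integral, which can be used for unfolding in place of a polynomial fit.

The results concern the smooth part of the level density in the limit
$\hbar\to0$ at fixed $N$. They do not describe the rounding of the singularities
at finite $\hbar$, and they make no statement about the Berry-Robnik-Brody
statistics observed in Ref.~\cite{yr1}. The rounding would be particularly
interesting at the spinodal points, where many soft modes appear at once. It also
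remains open whether nondegenerate orbits can cancel at one of the finitely many
couplings where their energies cross.

\appendix

\section{Oscillatory integrals at the degenerate points}
\label{appA}

\subsection{Reduction to the kernel}

Let $L$ be the kernel of the Hessian at $u_c$, let $d=\dim L$, and let $L^\perp$
be its orthogonal complement among the vectors of zero sum. For small $w\in L$
the function $W$ has a unique nearby stationary point on $u_c+w+L^\perp$, which
lies within $O(|w|^2)$ of $u_c+w$. We denote the value there by $e_c+F(w)$.
Stationary phase with parameters (Ref.~\cite{hormander}, Theorem 7.7.6) gives, for
any $M$,
\begin{align}
\label{eq:reduce}
Z=i^re^{-ite_c}\Big(\frac{it}{2\pi}\Big)^{\frac d2}
\Big[\sum_{l<M}t^{-l}I[b_l]+O(t^{-M})\Big],
\end{align}
where
\begin{align}
I[b]=\int_Lb(w)\,e^{-itF(w)}dw .
\end{align}
The $b_l$ are smooth and have small support, and $b_0(0)=|D'|^{-1/2}$. The
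estimates below hold for any such amplitude. Hence, with $M$ chosen large, only
$b_0(0)$ enters the leading term.

\subsection{The folds}

Here $w=\xi v$, $dw=|v|\,d\xi$, and $F=c\,\xi^3/6+O(\xi^4)$ with
$c=\sum_j6u_j/h_j^3$. To evaluate $c$, continue every $u_j$ as a root of
$u^3-3u=p$. Then $du_j/dp=1/h_j$ and $d^2u_j/dp^2=-6u_j/h_j^3$, so that
$c=-d^2(\sum_ju_j)/dp^2$. As a function of $\varphi$, the sum
$\sum_ju_j=2\re(ze^{i\varphi})$ has first derivative $-2Y=0$ and second derivative
$-2R$. Since $dp/d\varphi=-6\sin3\varphi$,
\begin{align}
c=\frac{R}{18\sin^23\varphi}>0.
\end{align}
The cubic term thus never vanishes, and
\begin{align}
I[b]=2\pi\Ai(0)\,|v|\Big(\frac{2}{ct}\Big)^{1/3}[b(0)+o(1)].
\end{align}
Inserting $|D'|=|h||v|^2/N$ and $r=n_*-1$ in Eq.~\eqref{eq:reduce}, we obtain
Eq.~\eqref{eq:Afold}.

\subsection{The spinodal points}

Now $L=\{w\in\mathbb R^k:\sum_jw_j=0\}$ and $d=k-1$. We write $S_l=\sum_jw_j^l$.
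The stationary point in the directions $L^\perp$ is unique, so it is invariant
under permutations of the last $n$ bonds. It therefore has the form
$u_j=-1+w_j+\xi$ for $j\le k$ and $u_j=2-k\xi/n$ for $j>k$. We have
\begin{align}
U(-1+x)&=U(-1)+2x-x^3+x^4/4,\nonumber\\
U(2+x)&=U(2)+2x+9x^2/2+O(x^3),
\end{align}
and the linear terms cancel on $\Pi$. With $\xi=O(|w|^2)$ this gives
\begin{align}
W-e_c=-S_3+\frac{S_4}{4}-3\xi S_2+\frac{9k^2}{2n}\xi^2+O(|w|^5).
\end{align}
The stationary value is $\xi=nS_2/(3k^2)+O(|w|^3)$, and hence
\begin{align}
\label{eq:F}
F=-S_3+F_4+O(|w|^5),\quad F_4=\frac{S_4}{4}-\frac{nS_2^2}{2k^2}.
\end{align}

For $k=2$ we put $w=(x,-x)/\sqrt2$. Then $S_3=0$ and $F=-(N-3)x^4/8+O(x^5)$, so
\begin{align}
I[b]=2\Gamma\Big(\frac54\Big)e^{i\pi/8}
\Big(\frac{8}{(N-3)t}\Big)^{1/4}[b(0)+o(1)].
\end{align}
With $D'=2\cdot9^{N-2}/N$ this is Eq.~\eqref{eq:A2}.

For $k\ge3$ we first locate the nonzero stationary points of $S_3$ on $L$. At such
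a point all $w_j^2$ are equal, so half of the $w_j$ are positive and half are
negative. There are no such points for odd $k$, and for even $k$ they form finitely
many rays. A vector $x\in L$ is in the kernel of the Hessian of $S_3$ at such a
point only if $w_jx_j$ is independent of $j$, that is, if $x$ is parallel to $w$.
The Hessian is thus nondegenerate in the $d-1$ directions transverse to each ray.

We use a standard dyadic decomposition. Take a smooth radial partition of unity
$\psi_0(w)+\sum_{j\ge1}\psi(2^{-j}w)=1$, with $\psi$ supported in
$1/2\le|w|\le2$, and apply it to $t^{1/3}w$. Then $I[b]=t^{-d/3}\sum_{j\ge0}I_j$,
where for $j\ge1$
\begin{align}
\label{eq:Ij}
I_j=2^{jd}\int_L\psi(w)\,b(\rho_jw)\,e^{-i8^jF(w;\rho_j)}dw .
\end{align}
Here $\rho_j=2^jt^{-1/3}$, and
\begin{align}
F(w;\rho)=\rho^{-3}F(\rho w)=-S_3+\rho F_4+O(\rho^2)
\end{align}
is smooth in $(w,\rho)$ up to $\rho=0$. Only small $\rho_j$ contribute, because
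the support of $b$ is small. Away from the rays, integration by parts gives
$O(2^{-jM})$ for any $M$. Near a ray, stationary phase in the transverse
directions gives a factor $8^{-j(d-1)/2}$. Therefore, uniformly in $t$,
\begin{align}
\label{eq:bound}
I_j=\begin{cases}O(2^{-jM}),&k\text{ odd},\\
O(2^{j(3-d)/2}),&k\text{ even}.\end{cases}
\end{align}

\emph{The case $k\ne4$.} The bounds \eqref{eq:bound} are summable. By dominated
convergence, $t^{d/3}I[b]$ tends to $b(0)$ times the sum of the dyadic pieces of
$\int_Le^{iS_3}dw$. The same bounds hold, uniformly in $\eta>0$, for the phase
$S_3$ with the amplitude $e^{-\eta|w|^2}$. After a rescaling of $w$, the sum
therefore equals
\begin{align}
\label{eq:abel}
3^{-d/3}\lim_{\eta\to0^+}\int_Le^{iS_3/3-\eta|w|^2}dw .
\end{align}
The measure on $L$ is $\sqrt k\,\delta(\sum_jw_j)\,d^kw$. Writing the delta
function as a Fourier integral factorizes the integrand, and a shift of the
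contour by $-i\eta$ gives
\begin{align}
\int e^{iw^3/3-\eta w^2+ixw}dw=2\pi e^{2\eta^3/3+\eta x}\Ai(x+\eta^2).
\end{align}
The integral in Eq.~\eqref{eq:abel} is thus
$\sqrt k(2\pi)^de^{-k\eta^3/3}\int e^{k\eta x}\Ai^k(x)\,dx$. The integral $a_k$
converges absolutely for $k\ge5$, since $\Ai(x)=O(|x|^{-1/4})$ as $x\to-\infty$,
and it converges for $k=3$ by the alternating series argument below. Abel's
theorem then yields
\begin{align}
\label{eq:Ik}
I[b]=\sqrt k\,(2\pi)^d(3t)^{-d/3}a_k\,[b(0)+o(1)].
\end{align}
With $D'=9^nk/N$ this is Eq.~\eqref{eq:Ak}.

It is clear that $a_k>0$ for even $k$. For odd $k$ we use a Sturm comparison. Let
$x_0$ be a zero of $\Ai$, and put $y_\pm(x)=\pm\Ai(x_0\pm x)/\Ai'(x_0)$. These
functions have the same initial data and satisfy $y_\pm''=(x_0\pm x)y_\pm$, so
\begin{align}
(y_+'y_--y_+y_-')'=2x\,y_+y_- .
\end{align}
The ratio $y_+/y_-$ therefore increases from $1$ while both functions are
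positive, and $y_+>y_-$ up to the first positive zero of $y_-$. Consequently the
integral of $|\Ai|^k$ over each lobe exceeds that over the next lobe to the left,
and these integrals tend to zero. The rightmost lobe is positive, so the
alternating series for $a_k$ converges to a positive sum.

\emph{The case $k=4$.} We use the orthonormal coordinates defined by
\begin{align}
2w={}&X_1(1,1,-1,-1)+X_2(1,-1,1,-1)\nonumber\\
&+X_3(1,-1,-1,1),
\end{align}
in which $S_3=3X_1X_2X_3$. The rays are the six half-axes. At distance $X$ along
any of them, the transverse Hessian has determinant $-9X^2$ and signature zero,
and $F_4=-(n-2)X^4/32$, where $n\ge9$. The transverse stationary value of
$F(w;\rho)$ is $\rho F_4+O(\rho^2)$. With $\tau_j=8^j\rho_j=16^jt^{-1/3}$, each
half-axis contributes to Eq.~\eqref{eq:Ij} the amount
\begin{align}
\frac{2\pi}{3}\int_0^\infty\frac{dX}{X}\,\tilde\psi_j(X)\,
e^{i\tau_j[(n-2)X^4/32+O(\rho_j)]}+O(8^{-j}).
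\end{align}
Here $\tilde\psi_j=b(0)\psi+O(\rho_j)$ is supported in a fixed compact subset of
$X>0$, and the terms $O(\rho_j)$ are controlled together with their derivatives.
For $\tau_j>1$, one integration by parts gives $I_j=O(\tau_j^{-1}+8^{-j})$, and
these terms have a bounded sum. For $\tau_j\le1$ we use
$\int_0^\infty\psi\,dX/X=\ln2$ and add the six half-axes, which gives
\begin{align}
I_j=4\pi b(0)\ln2+O(\rho_j+\tau_j+8^{-j}).
\end{align}
The errors again have a bounded sum, and the number of these terms is
$\ln t/(12\ln2)+O(1)$. Thus
\begin{align}
I[b]=\frac\pi3\,b(0)\,\frac{\ln t}{t}+O(t^{-1}).
\end{align}
This is Eq.~\eqref{eq:Ik} with $a_4=1/(16\pi^2)$ and an additional factor $\ln t$,
which completes the proof of Eqs.~\eqref{eq:main}--\eqref{eq:ak}.

\section{Coincidences and number of the critical energies}
\label{appB}

For given $N$, the number $z$ determines the occupation numbers. The six numbers
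$\omega^az$ and $\omega^a\bar z$ correspond to their permutations.

For given $N$ and $\lambda$ there is at most one spinodal orbit, because
$2N-3k=Nm$. If it is degenerate, its index is at least $1/4$ and exceeds that of
every other point. Next, suppose that two folds have the same energy. Then
$|z|=|z'|=R$, and Eqs.~\eqref{eq:phi} and \eqref{eq:ec} give $\re z^3=\re z'^3$.
Hence $z'^3$ equals $z^3$ or $\bar z^3$, and the folds belong to the same orbit. In
both cases the largest index comes from a single orbit, whose points have equal
amplitudes. Therefore $A_{\rm tot}\ne0$.

Consider now two branches of Eq.~\eqref{eq:phi} as functions of $R$. The values of
$R$ at which they represent different orbits of equal energy form a semialgebraic
set, which is finite unless it contains an interval. Along a branch,
\begin{align}
\frac{d}{dR}\sum_jU(u_j)=p\,\frac{d}{dR}\sum_ju_j=4\cos3\varphi .
\end{align}
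Equality of the energies on an interval thus implies
$\cos3\varphi=\cos3\varphi'$. On a subinterval we can relabel the roots of the
second branch so that $\varphi'=\varphi$. Then $\re[(z-z')e^{i\varphi}]=0$ there,
with $\varphi$ not constant. This forces $z=z'$, so the orbits are the same. The
set is therefore finite, and there are only finitely many pairs of branches. We
call these couplings, together with all $\lambda_z$ and $\lambda_k$, exceptional.

At any other coupling, a partition with three distinct parts and $|z|>R$ gives two
different orbits. The partitions with two equal parts number $O(N)$. The points
$z$ of all ordered triples fill the triangle with vertices $N$, $N\omega$,
$N\omega^2$, as a lattice with area $3\sqrt3/2$ per point. The triangle has
inradius $N/2$. For $1<m<2$, its part outside the circle $|z|=R$ has the area
\begin{align}
\frac{N^2}{4}\Big[3\sqrt3-\pi m^2+3m^2\arccos\frac1m-3\sqrt{m^2-1}\Big].
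\end{align}
The number of lattice points in this part is the ratio of the two areas, up to
$O(N)$. Dividing by $6$ for the orderings and multiplying by $2$ for the sign of
$Y$ gives Eq.~\eqref{eq:count}, for every $\lambda$ which is not exceptional for
any $N$.

\section{Reduction of the three-particle integral}
\label{appC}

We write
\begin{align}
\Phi&=-\lambda^2\rho^4+\Big(\frac19-\lambda\Big)\rho^3
+\Big(2\lambda E-\frac14\Big)\rho^2+E\rho-E^2\nonumber\\
&=e_0\rho^4+4e_1\rho^3+6e_2\rho^2+4e_3\rho+e_4 .
\end{align}
By direct substitution, the invariants of this quartic are
\begin{align}
g_2&=e_0e_4-4e_1e_3+3e_2^2=\frac{c_4}{192},\\
g_3&=e_0e_2e_4+2e_1e_2e_3-e_2^3-e_0e_3^2-e_1^2e_4=\frac{c_6}{13824}.\nonumber
\end{align}
Let $(\rho_0,\rho_1)$ be an interval between two simple roots on which $\Phi>0$.
The Weierstrass substitution (Ref.~\cite{ww}, Sec.~20.6)
\begin{align}
s=\frac{\Phi'(\rho_0)}{4(\rho-\rho_0)}+\frac{\Phi''(\rho_0)}{24}
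\end{align}
transforms $d\rho/\sqrt\Phi$ into $-ds/\sqrt{4s^3-g_2s-g_3}$. It maps the interval
monotonically onto a half-line $s>s_1$ on which the cubic is positive, with a zero
at $s_1$. Thus $s_1$ is the largest real root, and with $s=x/48$ we get
\begin{align}
\label{eq:interval}
\int_{\rho_0}^{\rho_1}\frac{d\rho}{\sqrt\Phi}
=\sqrt{12}\int_{x_1}^\infty\frac{dx}{\sqrt{x^3-3c_4x-2c_6}}.
\end{align}
Every interval gives the same value. This proves the first line of
Eq.~\eqref{eq:closed}, with $\nu$ the number of intervals. For $\lambda=0$ the
well corresponds to the single bounded interval, to which the same substitution
applies.

For $\lambda>0$ and a noncritical energy above the ground state, $g'>0$, so there
is at least one interval. There are two exactly when $\Phi$ has four real roots,
that is, when its discriminant is positive. The discriminant has the sign of
\begin{align}
c_4^3-c_6^2=\frac{512}{27}E^3\big[&1-18\lambda-6(1-24\lambda+96\lambda^2)E
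\nonumber\\&-4608\lambda^3E^2\big].
\end{align}
The roots of the bracket are the energies $E_\pm$ of Eq.~\eqref{eq:Epm}, and the
bracket is never positive for $\lambda\ge1/16$. For $\lambda<1/16$ the ground state
energy is $\min(0,E_-)$, and the rule for $\nu$ follows.

Finally, with $x=x_1+u$ the cubic becomes $u(u^2+3x_1u+b^2)$. The substitution
$u=b\tan^2(\theta/2)$, $0<\theta<\pi$, gives
\begin{align}
u^2+3x_1u+b^2=(u+b)^2(1-\mu\sin^2\theta),
\end{align}
with $\mu=1/2-3x_1/(4b)$, and $du/[\sqrt u\,(u+b)]=d\theta/\sqrt b$. The integral
over $x$ in Eq.~\eqref{eq:interval} is therefore $2K(\mu)/\sqrt b$, which is the
second line of Eq.~\eqref{eq:closed}.

\end{document}
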